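\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\title{The cost of adaptivity in the composition of\\ differentially private mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that randomised mechanisms are selected in view of earlier outputs, and that every sequence which can arise would be $(\eps,\delta)$-differentially private had it been fixed in advance. We prove that for each $c>2$ the composition is $(c\eps,C\delta)$-differentially private, where $C$ depends only on $c$ and can be taken arbitrarily close to $1$ when $\delta$ is small compared with $\min\{\eps,1\}$. No such constant exists for $c<2$. For $1<c<2$, the loss in $\delta$ is at least logarithmic and at most polylogarithmic. The proof compares the privacy losses with their decoupled tangent sequence by means of a decoupling inequality for small probabilities.
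\end{abstract}

\noindent\textbf{\textit{AMS 2020 subject classification:}} 60E15, 60G42, 62B15, 68P27

\section{Introduction}

Differential privacy, introduced by Dwork et al.\ \cite{DKMMN,DMNS}, requires that the output laws of a randomised mechanism on neighbouring data sets are hard to distinguish. A data set is rarely queried only once, so applications depend on composition theorems. If the privacy characteristics of the mechanisms are fixed in advance, the optimal guarantee is that of a product of statistical experiments; see \cite{DRS,KOV,MV,ZDW}, and \cite{GLW} for its numerical evaluation. Often, however, the analyst selects the next mechanism, including its noise level, after seeing the earlier outputs. The obvious way to account for this is to evaluate the selected sequence as if it had been fixed, and to refuse any query which would take the result beyond a budget $(\eps,\delta)$. This rule is called the \emph{natural filter}.

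In this work we determine how much privacy the natural filter can lose. Put $t=\delta/(\eps\wedge1)$. We show that for every $c>2$ its output is $(c\eps,(1+o(1))\delta)$-differentially private as $t\to0$, and $(c\eps,C\delta)$-differentially private for all values of the parameters. The estimates are uniform in the mechanisms and in their number. The factor $2$ is optimal: for $c<2$ an analyst can inflate $\delta$ by a multiple of $\log(1/t)$, using only randomised response. On the other hand, every factor $c>1$ is admissible if one accepts a power of $\log(1/t)$ in $\delta$. We do not identify this power, and at $c=2$ we obtain only the polylogarithmic bound. Our thresholds for $t$ are not intended for numerical use.

The study of adaptively chosen privacy parameters begins with Rogers et al.\ \cite{RRUV}, who introduced privacy filters and asked how they compare with ordinary composition. Adaptivity is known to be free for several additive summaries of privacy. This was proved for R\'enyi divergences by Feldman and Zrnic \cite{FZ}, and for Gaussian differential privacy by Smith and Thakurta \cite{ST} and Koskela et al.\ \cite{KTH}. Whitehouse et al.\ \cite{WRRW} constructed a filter which matches the advanced composition theorem. These summaries discard information used by exact accounting, for which the situation is different. Regehr et al.\ \cite{RHLMTL} showed that the natural filter can violate its budget; see also Tran et al.\ \cite{TKRH}. It is also shown in \cite{RHLMTL} that the natural filter remains private with parameters which are worse by polylogarithmic factors. This is the best previous general bound known to us. It leaves open whether adaptivity costs more than a constant factor and, if not, what the constant is.

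Our approach comes from stochastic integration. Following Kwapie\'n and Woyczy\'nski \cite{KW}, Bod\'o and Riedle \cite{BR} characterise the predictable integrands of a stable cylindrical process in three steps. They solve the problem for deterministic integrands, apply the solution to each frozen path of a predictable integrand driven by independent noise, and return to the original noise by a decoupling inequality. Here the predictable object is the choice of the mechanism, and the natural filter bounds exactly the frozen composition. The last step requires a new inequality. The one used in \cite{BR} does not control probabilities of order $\delta$, and the moment inequality of Hitczenko \cite{Hit} loses a constant factor in the size of the sum. We prove that a tail bound valid on every frozen path passes to the adapted sum, with an arbitrarily small change of the threshold and a polylogarithmic change of the probability. The factor $2$ then comes from an estimate for independent variables.

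Section 2 fixes the setting and provides a converse to Chernoff's bound. Deterministic compositions are analysed in Section 3. We construct the decoupled tangent sequence in Section 4 and prove the decoupling inequality in Section 5. Section 6 contains the main result and its extension to entire privacy profiles.

\section{Preliminaries}

For probability measures $\mu,\nu$ on a measurable space and $\eps\ge0$, define
\[
H_\eps(\mu,\nu):=\sup_B\big(\mu(B)-e^\eps\nu(B)\big),\qquad
D_\eps(\mu,\nu):=H_\eps(\mu,\nu)\vee H_\eps(\nu,\mu).
\]
A mechanism is $(\eps,\delta)$-differentially private if its output laws on any two neighbouring data sets satisfy $D_\eps\le\delta$. Passing to marginals does not increase $D_\eps$. If $p,q$ are densities of $\mu,\nu$ with respect to $\mu+\nu$, then $\ell:=\log(p/q)$ is called the \emph{privacy loss}. It takes values in $(-\infty,\infty]$ almost surely under $\mu$, and
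\begin{equation}\label{eq.hockey}
H_\eps(\mu,\nu)=\int\big(1-e^{\eps-\ell}\big)^+\,\d\mu .
\end{equation}
In particular, $D_{\eps+\gamma}\le D_\eps\le D_{\eps+\gamma}+\gamma$ for $\gamma\ge0$. We repeatedly use that $\frac12(x\wedge1)\le1-e^{-x}\le x\wedge1$ for $x\ge0$.

Let $V$ be a standard Borel space and $\Omega=V^N$. Denote by $\F_k$ the $\sigma$-algebra generated by the first $k$ coordinates.

\begin{definition}\label{def.comp}
An \emph{adaptive composition} consists of probability kernels $P_k(\omega,\cdot)$ and $Q_k(\omega,\cdot)$ on $V$, for $k=1,\dots,N$, which are $\F_{k-1}$-measurable in $\omega\in\Omega$. Its \emph{output laws} are
\[
P(\d\omega):=\prod_{k=1}^NP_k(\omega,\d\omega_k),\qquad Q(\d\omega):=\prod_{k=1}^NQ_k(\omega,\d\omega_k),
\]
and its \emph{frozen laws} at $\omega$ are the product measures
\[
P^\omega:=\bigotimes_{k=1}^NP_k(\omega,\cdot),\qquad Q^\omega:=\bigotimes_{k=1}^NQ_k(\omega,\cdot).
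\]
It \emph{respects the budget} $(\eps,\delta)$ if $D_\eps(P^\omega,Q^\omega)\le\delta$ for all $\omega\in\Omega$. We write $\Delta_c(\eps,\delta)$ for the supremum of $D_{c\eps}(P,Q)$ over all $V$, all $N$ and all adaptive compositions respecting this budget.
\end{definition}

The privacy loss $\ell_k(\omega,\cdot)$ of the $k$-th pair of kernels can be chosen jointly measurable and $\F_{k-1}$-measurable in $\omega$; see \cite[Th.\ V.58]{DM}. The privacy loss of $(P,Q)$ is then $L(\omega)=\sum_k\ell_k(\omega,\omega_k)$.

\begin{remark}\label{re.filter}
Fix two neighbouring data sets and an analyst who interacts with the natural filter. Let $P_k,Q_k$ be the laws of the $k$-th output given the earlier ones. Refused queries and the analyst's own randomness correspond to steps with $P_k=Q_k$. This adaptive composition respects the budget of the filter. The same holds if the filter works with dominating pairs of measures, because domination is preserved under products \cite{DRS,ZDW}. Thus the filter is $(c\eps,\Delta_c(\eps,\delta))$-differentially private. Conversely, if a composition respects the budget, then so does each initial segment, and the filter accepts all its queries on a data set consisting of one bit.
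\end{remark}

For $\lambda>0$ define $\varrho_\lambda(y):=|y|\wedge\lambda y^2$. Since $\log\cosh z\ge\frac13(|z|\wedge z^2)$, we have
\begin{equation}\label{eq.cosh}
\varrho_\lambda(y)\le\frac3\lambda\log\cosh(\lambda y).
\end{equation}
If $s\ge1/\lambda$, then
\begin{equation}\label{eq.split}
|y|\1_{\{|y|>s\}}\le\varrho_\lambda(y),\qquad y^2\1_{\{|y|\le s\}}\le s\varrho_\lambda(y).
\end{equation}
The next lemma is a version of Cram\'er's lower bound. It uses the finite set $\Theta_R:=[0,R^2]\cap R^{-2}\mathbb Z$.

\begin{lemma}\label{le.converse}
For $h\in(0,1]$ and $K\ge1$ there exists $R_0$ such that the following holds for $R\ge R_0$. Let $\Xi$ be a finite sum of independent random variables $\xi_k$ with $|\xi_k|\le h/320$ and $\sum_kE[\xi_k^2]\le K$, and let $\Lambda(\theta):=\log E[e^{\theta\Xi}]$. If $x\in\R$ and
\[
W:=\max_{\theta\in\Theta_R}e^{\theta x-\Lambda(\theta)}\le e^{2R},
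\]
then $P(\Xi\ge x-h)\ge(RW)^{-1}$.
\end{lemma}

\begin{proof}
Let $P_\theta$ have density $e^{\theta\Xi-\Lambda(\theta)}$. Under $P_\theta$ the summands are independent and differ from their means by at most $h/160$. The mean, variance and third central moment of $\Xi$ are $\Lambda'(\theta)$, $\Lambda''(\theta)$ and $\Lambda'''(\theta)$. Hence $|\Lambda'''|\le\Lambda''$, which gives
\begin{equation}\label{eq.self}
\Lambda''(u)\le e^{|u-v|}\Lambda''(v)\qquad\text{for all }u,v\in\R.
\end{equation}
Let $\theta$ be the largest element of $\Theta_R$ with $\Lambda'(\theta)\le x-h/2$, and let $\theta=0$ if there is none. Put $\mu=\Lambda'(\theta)$ and $\sigma^2=\Lambda''(\theta)$. If $\theta>0$, then
\[2R\ge\theta x-\Lambda(\theta)\ge\frac{\theta h}2+\int_0^\theta u\Lambda''(u)\,\d u .
\]
Thus $\theta\le4R/h$, so that $\theta+R^{-2}\in\Theta_R$ for large $R$. By \eqref{eq.self}, the integral is at least $\sigma^2/e$ if $\theta\ge2$, while $\sigma^2\le e^2K$ if $\theta<2$. In both cases $\sigma^2\le6R$ for large $R$. The choice of $\theta$ gives $\Lambda'(\theta+R^{-2})>x-h/2$, and therefore
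\[
\mu\ge x-h/2-e\sigma^2R^{-2}\ge x-3h/4 .
\]
Let $F=\{|\Xi-\mu|\le h/4\}$. If $\sigma\le h/8$, Chebyshev's inequality gives $P_\theta(F)\ge3/4$. Otherwise we use the Berry--Esseen inequality, which holds with constant $1$ for independent summands \cite{She}. It shows that the distribution function of $\Xi$ under $P_\theta$ is within $h/(160\sigma)$ of the normal one with the same mean and variance. The normal probability of $[\mu-h/4,\mu+h/4]$ is at least $h/(40\sigma)$, so $P_\theta(F)\ge h/(80\sigma)$. In both cases $P_\theta(F)\ge1/R$ for large $R$. On $F$ we have $\Xi\ge x-h$ and $\theta\Xi\le\theta x$. Consequently,
\[
P(\Xi\ge x-h)\ge e^{\Lambda(\theta)-\theta x}P_\theta(F)\ge(RW)^{-1}.\qedhere
\]
\end{proof}

\section{Deterministic compositions}

In this section the kernels do not depend on $\omega$. Thus $P$ and $Q$ are product measures, and the losses $\ell_k$ are independent under $P$. Assume $D_\eps(P,Q)\le\delta$ with $\eps,\delta>0$. For $\eta\in(0,1]$ we set
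\begin{equation}\label{eq.parameters}
\kappa:=\eps\wedge1,\quad t:=\frac\delta\kappa,\quad b:=1+\eta,\quad A:=\frac{120}{\eta^2},\quad R:=\log\frac1{At},
\end{equation}
and define the truncated losses $Y_k:=\eps^{-1}\ell_k\1_{\{|\ell_k|\le b\eps\}}$. The following theorem collects the information which we shall apply to each frozen path.

\begin{theorem}\label{th.det}
There exist $a\in(0,1)$ and $t_0>0$, depending only on $\eta$, such that for $t\le t_0$:
\begin{enumerate}[\rm(a)]
\item $\sum_kE\big[(1-e^{\eps-\ell_k})\1_{\{\ell_k>b\eps\}}\big]\le(1+At)\delta$;
\item $\sum_kE\big[(\ell_k\wedge1)\1_{\{\ell_k>b\eps\}}\big]\le A\delta$ and $\sum_kP(|\ell_k|>b\eps)\le At$;
\item $P\big(\big|\sum_{k\in I}Y_k\big|>b\big)\le e^{-R}$ for every $I\subseteq\{1,\dots,N\}$;
\item $E\big[\exp\big(\frac R{24}\sum_kY_k\big)\big]\le2e^{R/4}$ and $\prod_kE\big[\cosh\big(\frac R{24}Y_k\big)\big]\le e^R$;
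\item $P\big(\sum_kY_k>2b+\eta\big)\le e^{-(1+a)R}$.
\end{enumerate}
\end{theorem}

We prove it in three lemmas, of which only the first uses the measure $Q$.

\begin{lemma}\label{le.large}
Assertions {\rm(a)--(c)} hold if $t<1/A$.
\end{lemma}

\begin{proof}
If $z>b\eps$ then $z-\eps\ge\eta z/2$, and therefore
\begin{equation}\label{eq.weight}
1-e^{\eps-z}\ge\frac\eta4(z\wedge1)\ge\frac{\eta\kappa}4 .
\end{equation}
Let $B_k=\{\ell_k>b\eps\}$, $p_k=P(B_k)$ and $q_k=Q(B_k)$. The $k$-th summand in (a) equals $d_k:=p_k-e^\eps q_k$, which lies in $[0,\delta]$. Since $p_k-q_k=E[(1-e^{-\ell_k})\1_{B_k}]$, Inequality \eqref{eq.weight} gives
\[
p_k\le\frac{4d_k}{\eta\kappa},\qquad 0\le p_k-q_k\le\frac{4d_k}\eta .
\]
Suppose that $d:=d_1+\dots+d_n\le3\delta$, so that $p:=p_1+\dots+p_n\le12t/\eta$. Put $\pi_k=\prod_{j<k}(1-p_j)$ and $\chi_k=\prod_{j<k}(1-q_j)$. For $k\le n$ we have $\pi_k\ge1-p$ and $0\le\chi_k-\pi_k\le4d/\eta$. Testing with $B_1\cup\dots\cup B_n$ yields
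\begin{align*}
\delta\ge\sum_{k\le n}(p_k\pi_k-e^\eps q_k\chi_k)
&=\sum_{k\le n}d_k\pi_k-\sum_{k\le n}e^\eps q_k(\chi_k-\pi_k)\\
&\ge d(1-p)-\frac{4pd}\eta\ge d\Big(1-\frac{At}2\Big).
\end{align*}
Hence $d\le(1+At)\delta<2\delta$. As $d_{n+1}\le\delta$, induction on $n$ proves (a).

By (a) and \eqref{eq.weight}, the first sum in (b) is at most $8\delta/\eta$, and $\sum_kp_k\le8t/\eta$. Exchanging $P$ and $Q$ gives
\[
\sum_kP(\ell_k<-b\eps)\le\sum_kQ(\ell_k<-b\eps)\le8t/\eta,
\]
which proves (b). Finally, $L_I:=\sum_{k\in I}\ell_k$ is the loss of a pair of marginals. By \eqref{eq.hockey} and \eqref{eq.weight} we have $P(L_I>b\eps)\le4t/\eta$, and in the same way $P(L_I<-b\eps)\le Q(L_I<-b\eps)\le4t/\eta$. The truncation changes $L_I$ with probability at most $16t/\eta$. Since $24t/\eta\le At=e^{-R}$, assertion (c) follows.
\end{proof}

\begin{lemma}\label{le.modular}
If independent random variables $Y_k$ with $|Y_k|\le b\le2$ satisfy {\rm(c)} for some $R\ge3$, then they satisfy {\rm(d)}.
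\end{lemma}

\begin{proof}
Put $\tau=e^{-R}$ and $\lambda=R/24$. For a set $I$ of indices, let $S_I$ be the corresponding sum and $S_I^*$ the maximal modulus of its partial sums. Ottaviani's inequality gives $P(S_I^*>4)\le\tau/(1-\tau)\le2\tau$ for every $I$. When a partial sum first exceeds $6(i-1)$ in modulus, it does so by at most $2$. To exceed $6i$, the later summands must produce a partial sum of modulus greater than $4$. Independence therefore gives $P(S_I^*>6i)\le(2\tau)^i$, and
\[
E\big[e^{\lambda|S_I|}\big]\le e^{6\lambda}\sum_{i\ge0}(2\tau e^{6\lambda})^i\le2e^{R/4}.
\]
This contains the first inequality in (d). Choosing $I=\{k:E[e^{\lambda Y_k}]\ge E[e^{-\lambda Y_k}]\}$, we obtain
\[
\prod_kE[\cosh(\lambda Y_k)]\le E\big[e^{\lambda S_I}\big]E\big[e^{-\lambda S_{I^c}}\big]\le4e^{R/2}\le e^R.\qedhere
\]
\end{proof}

The next lemma is the source of the factor $2$. If a sum exceeds $2b$ by a margin while no term exceeds $b$, then one can delete a small random portion of the terms and still exceed $b$.

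\begin{lemma}\label{le.two}
For $\eta\in(0,1]$ there exist $a\in(0,1)$ and $R_0$ such that the assumptions of Lemma \ref{le.modular} with $R\ge R_0$ imply {\rm(e)}.
\end{lemma}

\begin{proof}
Let $s=\eta^2/(64\cdot216)$, and choose an integer $m\ge2(216/s)^2$. Take $R_0$ so large that $\lambda:=R/24\ge1/s$. By (d), Markov's inequality and \eqref{eq.cosh}, the event $G=\{\sum_k\varrho_\lambda(Y_k)\le216\}$ satisfies $P(G^c)\le e^{-2R}$.

Fix a realisation $(y_k)$ in $G$ whose sum $\sigma$ exceeds $2b+\eta$, and let $B=\{k:|y_k|>s\}$. By \eqref{eq.split},
\[
\#B\le216/s,\qquad\sum_{k\in B}|y_k|\le216,\qquad\sum_{k\notin B}y_k^2\le216s .
\]
Give the indices independent colours, uniform in $\{1,\dots,m\}$. Two elements of $B$ share a colour with probability at most $1/4$. The sum of the $y_k$ of a given colour with $k\notin B$ has mean at most $(\sigma+216)/m$ and variance at most $216s/m$. By Chebyshev's inequality, the probability that one of these $m$ sums exceeds its mean by more than $\eta/4$ is at most $1/4$. Hence, with probability at least $1/2$, deleting any one colour leaves a sum of at least
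\[
\sigma-b-\frac{\sigma+216}m-\frac\eta4>b+\frac{3\eta}4-\frac{221}m>b .
\]
For a fixed colouring, let $C_j$ be the event that the sum of the $Y_k$ whose colour is not $j$ exceeds $b$. The $m$ colour classes are independent, and $C_j$ does not depend on the $j$-th class. The Loomis--Whitney inequality for product measures, a case of Finner's inequality \cite{Fin}, and (c) give
\[
P(C_1\cap\dots\cap C_m)\le\prod_{j=1}^mP(C_j)^{1/(m-1)}\le e^{-Rm/(m-1)} .
\]
Averaging over the colourings, we obtain
\[
P\Big(\sum_kY_k>2b+\eta\Big)\le e^{-2R}+2e^{-Rm/(m-1)} .
\]
For large $R$ this proves (e) with $a=1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.det}]
Choose $t_0$ so small that $R\ge3\vee R_0$, and apply the three lemmas in turn.
\end{proof}

\section{Construction of the decoupled tangent sequence}

We return to a general adaptive composition. Let $f_k\colon\Omega\times V\to\R$ be measurable, and $\F_{k-1}$-measurable in the first variable. Define
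\[
X_k(\omega):=f_k(\omega,\omega_k),\qquad Y_k(\omega,\omega'):=f_k(\omega,\omega_k'),
\]
and equip $\Omega\times\Omega$ with the measure $P(\d\omega)P^\omega(\d\omega')$. As in \cite{BR}, the first coordinate determines the predictable choices and the second supplies fresh noise. For fixed $\omega$, the variables $Y_k(\omega,\cdot)$ are independent under $P^\omega$. The law of $Y_k(\omega,\cdot)$ is $\F_{k-1}$-measurable in $\omega$ and is a version of the conditional law of $X_k$ given $\F_{k-1}$. In other words, $(Y_k)$ is a decoupled tangent sequence to $(X_k)$; see \cite{PG,KW}. Expectation under $P^\omega$ is denoted by $E^\omega$.

The following multiplicative relation is well known. It underlies the principle of conditioning \cite{Jak} and the exponential decoupling inequalities in \cite{PG}, and is also the tool behind the filters in \cite{FZ,WRRW}.

\begin{proposition}\label{pr.mult}
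Let $g_k\colon\Omega\times\R\to(0,\infty)$ be $\F_{k-1}\otimes\mathfrak B(\R)$-measurable with $E^\omega[g_k(\omega,Y_k)]<\infty$. Then
\[
W(\omega):=\prod_{k=1}^N\frac{g_k(\omega,X_k(\omega))}{E^\omega[g_k(\omega,Y_k)]}
\]
satisfies $E[W]=1$. In particular, if $\prod_kE^\omega[g_k(\omega,Y_k)]\le M$ for all $\omega$, then $E[\prod_kg_k(\cdot,X_k)]\le M$.
\end{proposition}

\begin{proof}
The $k$-th factor is $\F_k$-measurable and has conditional mean one given $\F_{k-1}$. Integrate successively, starting with the last coordinate.
\end{proof}

\section{Decoupling of small probabilities}

We keep the notation of Section 4. The next theorem says that the adapted sum rarely lies far out in the tail of its own frozen law.

\begin{theorem}\label{th.dec}
For $K\ge1$ and $\eta\in(0,1]$ there exist $C$ and $R_0$ with the following property. If $R\ge R_0$ and
\begin{equation}\label{eq.M}
\prod_{k=1}^NE^\omega\big[\cosh(RY_k/K)\big]\le e^R\qquad\text{for all }\omega\in\Omega,
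\end{equation}
then
\begin{equation}\label{eq.dec}
P\Big(\omega:\ P^\omega\Big(\sum_kY_k\ge\sum_kX_k(\omega)-\eta\Big)\le e^{-R}\Big)\le R^Ce^{-R}.
\end{equation}
In particular, if moreover $P^\omega(\sum_kY_k>x)\le e^{-R}$ for some $x\in\R$ and all $\omega$, then $P(\sum_kX_k>x+\eta)\le R^Ce^{-R}$.
\end{theorem}

Chernoff's method alone does not suffice, since it sees only the convex minorant of the logarithmic tail. We use it for the small summands and record the few others individually. We first find a scale which separates the two kinds.

Put $\lambda=R/K$, $J=\lceil240K/\eta\rceil$ and $s_j=2^{-j}\eta/640$ for $j=1,\dots,J$. Assume $R$ is so large that $\lambda s_J\ge1$. Jensen's inequality, \eqref{eq.cosh} and \eqref{eq.M} give
\begin{equation}\label{eq.frozenmod}
\sum_kE^\omega[\varrho_\lambda(Y_k)]\le3K\qquad\text{for all }\omega .
\end{equation}
For a scale $s\in\{s_1,\dots,s_J\}$, call the index $k$ \emph{heavy} at $\omega$ if $P^\omega(|Y_k|>s)>1/2$, and \emph{light} otherwise. This property is $\F_{k-1}$-measurable. A value $y$ is \emph{exceptional} at $k$ if $k$ is heavy or $|y|>s$.

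Cover $[-9K,9K]$ by finitely many disjoint intervals of length $2s_J$. A \emph{pattern} consists of a scale $s$, an integer $r\ge0$ with $rs\le\eta/8$, and a sequence $I_1,\dots,I_r$ of these intervals. The number of patterns depends only on $K$ and $\eta$. We say that $\omega$ \emph{follows} the pattern if, at scale $s$, the value $X_k(\omega)$ is exceptional for exactly $r$ indices $k_1<\dots<k_r$, and $X_{k_i}(\omega)\in I_i$ for every $i$.

\begin{lemma}\label{le.pattern}
Outside a set of probability at most $e^{-2R}$, every $\omega$ follows some pattern.
\end{lemma}

\begin{proof}
By Proposition \ref{pr.mult}, Markov's inequality and \eqref{eq.cosh}, we have $\sum_k\varrho_\lambda(X_k)\le9K$ outside a set of probability at most $e^{-2R}$. Fix an $\omega$ with this property. Then $|X_k|\le9K$ for all $k$. The number $r_j$ of exceptional values at scale $s_j$ satisfies
\[
r_j\le\sum_k\1_{\{|X_k|>s_j\}}+2\sum_kP^\omega(|Y_k|>s_j).
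\]
Since $\sum_js_j\1_{\{|y|>s_j\}}\le2\varrho_\lambda(y)$ by \eqref{eq.split}, Inequality \eqref{eq.frozenmod} gives $\sum_js_jr_j\le18K+12K$. Hence $s_jr_j\le30K/J\le\eta/8$ for some $j$.
\end{proof}

Now fix a pattern and let $\Omega_0$ be the set of $\omega$ which follow it. Define the $\F_{k-1}$-measurable quantities
\[
p_k:=P^\omega(Y_k\text{ is exceptional}),\qquad p_k(I):=P^\omega(Y_k\text{ is exceptional},\ Y_k\in I).
\]
Let $k_i$ be the $i$-th index at which $X_k$ is exceptional, with $k_0=0$. These are stopping times. On $\{k_i<\infty\}$ put
\[
U_i:=\begin{cases}p_{k_i}(I_i)&\text{if $k_i$ is heavy},\\[1mm] \sum_{k_{i-1}<k\le k_i}p_k(I_i)&\text{if $k_i$ is light}.\end{cases}
\]
For light $k$, let $\nu_k$ be the law of $Y_k$ under $P^\omega$ conditioned on $|Y_k|\le s$. With $T$ denoting the set of indices at which $X_k$ is not exceptional, define
\[
W_\theta:=\prod_{k\in T}\frac{e^{\theta X_k}}{\int e^{\theta y}\,\nu_k(\d y)},\qquad W^*:=\max_{\theta\in\Theta_R}W_\theta .
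\]
The following two lemmas estimate the frozen and the adapted probabilities in terms of these same quantities.

\begin{lemma}\label{le.frozen}
If $R$ is sufficiently large, depending only on $K$ and $\eta$, then every $\omega\in\Omega_0$ with $W^*(\omega)\le e^{2R}$ satisfies
\[
P^\omega\Big(\sum_kY_k\ge\sum_kX_k(\omega)-\eta\Big)\ge\frac{e^{-6K/s}}{RW^*}\prod_{i=1}^rU_i .
\]
\end{lemma}

\begin{proof}
Fix $\omega$. On an auxiliary probability space take mutually independent variables $Y_k'$ with the law of $Y_k$ and, for light $k$, variables $\xi_k$ with law $\nu_k$. We may realise $Y_k$ as $Y_k'$ if this value is exceptional, and as $\xi_k$ otherwise.

All heavy indices are among $k_1,\dots,k_r$. Consider choices $j_i\in(k_{i-1},k_i]$, $i=1,\dots,r$, subject to $j_i=k_i$ if $k_i$ is heavy. Let $F$ be the event that, for one such choice, $Y_k'$ is exceptional exactly at $j_1,\dots,j_r$, and $Y_{j_i}'\in I_i$ for all $i$. Different choices give disjoint events. By \eqref{eq.split} and \eqref{eq.frozenmod}, the sum of $p_k$ over the light indices is at most $3K/s$. As $1-p\ge e^{-2p}$ for $p\le1/2$, the probability of $F$ is at least
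\[
\prod_{k\text{ light}}(1-p_k)\prod_{i=1}^rU_i\ge e^{-6K/s}\prod_{i=1}^rU_i .
\]
On $F$ we have $Y_{j_i}\ge X_{k_i}-2s_J$. The complement of $\{j_1,\dots,j_r\}$ differs from $T$ in at most $2r$ indices, all of them light. Since $rs\le\eta/8$, it follows on $F$ that
\[
\sum_kY_k\ge\sum_{i=1}^rX_{k_i}+\sum_{k\in T}\xi_k-\frac\eta2 .
\]
The variables $\xi_k$ are independent of $F$ and bounded by $s\le\eta/640$. By \eqref{eq.split} and \eqref{eq.frozenmod}, their second moments sum to at most $6Ks\le K$. Apply Lemma \ref{le.converse} to $\sum_{k\in T}\xi_k$ with $h=\eta/2$ and $x=\sum_{k\in T}X_k$. The number $W$ in that lemma equals $W^*(\omega)$, and the assertion follows.
\end{proof}

\begin{lemma}\label{le.adapted}
For every $\theta\ge0$ we have $E[W_\theta]=1$. For all $u_1,\dots,u_r,w>0$,
\begin{equation}\label{eq.adapted}
P\big(\Omega_0\cap\{U_1\le u_1,\dots,U_r\le u_r,\ W_\theta\ge w\}\big)\le\frac1w\prod_{i=1}^r2u_i .
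\end{equation}
Moreover, $P(\Omega_0\cap\{U_i\le u_i\})\le2u_i$ for each $i$.
\end{lemma}

\begin{proof}
The variable $W_\theta$ has the form in Proposition \ref{pr.mult}, with a $k$-th factor which has conditional mean one and equals one on exceptional values. Hence $P_\theta:=W_\theta P$ is a probability measure. Under $P_\theta$, the conditional probability given $\F_{k-1}$ that $X_k$ is exceptional and lies in $I$ is still $p_k(I)$.

Let $B_i=\{k_i<\infty,\ X_{k_i}\in I_i,\ U_i\le u_i\}$, and condition on $\F_{k_{i-1}}$ on the set $\{k_{i-1}<\infty\}$. If $B_i$ occurs and $k_i$ is light, then an exceptional value in $I_i$ occurs at an index $k>k_{i-1}$ with $\sum_{k_{i-1}<j\le k}p_j(I_i)\le u_i$. This condition on $k$ is predictable, and the sum of $p_k(I_i)$ over all indices satisfying it is at most $u_i$. If $B_i$ occurs and $k_i$ is heavy, then $k_i$ is the first heavy index after $k_{i-1}$. This index is predictable, and $p_{k_i}(I_i)\le u_i$. Thus each case has conditional probability at most $u_i$, and
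\[
P_\theta(B_i\mid\F_{k_{i-1}})\le2u_i .
\]
For $\theta=0$ this gives the last assertion. Successive conditioning gives $P_\theta(B_1\cap\dots\cap B_r)\le\prod_i2u_i$. Inequality \eqref{eq.adapted} follows because $P\le w^{-1}P_\theta$ on $\{W_\theta\ge w\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.dec}]
Let $B$ be the event in \eqref{eq.dec}. By Lemma \ref{le.pattern}, it suffices to estimate $P(B\cap\Omega_0)$ for a fixed pattern. By Lemma \ref{le.adapted}, the part of $\Omega_0$ on which $W^*>e^{2R}$, or $U_i\le e^{-2R}$ for some $i$, has probability at most $(R^4+1+2r)e^{-2R}$.

On the remaining part, $e^{-2R}<U_i\le3K/s\le e^R$ for large $R$. Round $U_i$ up to a number $u_i\le eU_i$ of the form $e^j$ with $j\in\mathbb Z$ and $|j|\le2R+1$. If also $\omega\in B$, then Lemma \ref{le.frozen} provides $\theta\in\Theta_R$ with
\[
W_\theta\ge e^{-6K/s-r}R^{-1}e^R\prod_{i=1}^ru_i .
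\]
For fixed $\theta,u_1,\dots,u_r$, Inequality \eqref{eq.adapted} bounds the probability of this case by $2^re^{6K/s+r}Re^{-R}$. There are at most $(R^4+1)(4R+3)^r$ such choices. Since $r$, $1/s$ and the number of patterns are bounded in terms of $K$ and $\eta$, we obtain \eqref{eq.dec}. Under the additional assumption of the theorem, $\{\sum_kX_k>x+\eta\}\subseteq B$.
\end{proof}

\section{Characterisation of the cost of adaptivity}

We can now state the main result. By Remark \ref{re.filter}, it describes the worst case for the natural filter.

\begin{theorem}\label{th.main}
For every $c>1$ there exist $\gamma,C,t_0>0$, depending only on $c$, such that the following holds for all $\eps,\delta>0$ with $t=\delta/(\eps\wedge1)\le t_0$.
\begin{enumerate}[\rm(a)]
\item If $c>2$, then
\[
\delta\le\Delta_c(\eps,\delta)\le(1+t^\gamma)\,\delta .
\]
\item If $1<c\le2$, then
\[
\frac{2-c}{16}\,\delta\log\frac1t\le\Delta_c(\eps,\delta)\le\delta\Big(\log\frac1t\Big)^C .
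\]
\end{enumerate}
\end{theorem}

We begin with the lower bound in (b). The analyst waits for a rare informative answer. The earlier it arrives, the more of the budget is left for a second attempt.

\begin{lemma}\label{le.example}
If $1\le c<2$ and $t\le1/16$, then $\Delta_c(\eps,\delta)\ge\frac{2-c}{16}\delta\log\frac1t$.
\end{lemma}

\begin{proof}
For $p\in[0,1/2]$, let $M(p)$ be the pair of laws on $V=\{1,-1,0\}$ which give the points $1,-1$ the masses $p,pe^{-\eps}$ and $pe^{-\eps},p$, respectively. This is randomised response, released with probability $p(1+e^{-\eps})$. The outcome $v$ has loss $\eps v$.

Put $n=\lfloor t^{-1/2}\rfloor$ and $N=n+1$. Use $M(t)$ until the first outcome $1$ appears, but at most $n$ times. If it appears at step $j\le n$, use $M(1/(2j))$ once. At all remaining steps use $M(0)$.

Apart from copies of $M(0)$, every frozen composition consists of $j\le n$ copies of $M(t)$ and at most one copy of $M(1/(2j))$. Let $Z$ be its number of outcomes equal to $1$. Its loss is at most $\eps Z$, so \eqref{eq.hockey} gives
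\[
H_\eps(P^\omega,Q^\omega)\le E^\omega\big[1\wedge\eps(Z-1)^+\big]\le\kappa E^\omega\Big[\binom Z2\Big]\le\kappa\Big(\frac{(jt)^2}2+\frac{jt}{2j}\Big)\le\delta .
\]
By symmetry the same holds with $P^\omega$ and $Q^\omega$ exchanged. Thus the budget is respected.

Let $B$ be the event that, for some $j\le n$, the output begins with $j-1$ zeros followed by two ones. On $B$ we have $L=2\eps$. Since $(1-2t)^{n}\ge1-2\sqrt t\ge1/2$,
\[
P(B)\ge\sum_{j=1}^n(1-2t)^{j-1}\frac t{2j}\ge\frac t4\log(n+1)\ge\frac t8\log\frac1t .
\]
Hence $H_{c\eps}(P,Q)\ge(1-e^{-(2-c)\eps})P(B)\ge\frac12(2-c)\kappa P(B)$, as required.
\end{proof}

For the upper bounds, fix an adaptive composition which respects the budget $(\eps,\delta)$. Fix $\eta\in(0,1]$ and use the notation \eqref{eq.parameters}. Write $\ell_k$ for $\ell_k(\omega,\omega_k)$, call this loss \emph{large} if $\ell_k>b\eps$, and define
\[
X_k:=\eps^{-1}\ell_k\1_{\{|\ell_k|\le b\eps\}},\qquad S:=\sum_kX_k,\qquad w_k:=(\ell_k\wedge1)\1_{\{\ell_k>b\eps\}} .
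\]
For every $\omega$, the decoupled tangent sequence $(Y_k(\omega,\cdot))$ is the sequence of truncated losses of $(P^\omega,Q^\omega)$. Thus Theorem \ref{th.det} applies to it.

\begin{lemma}\label{le.transfer}
Let $a$ be as in Theorem \ref{th.det}. There exist $C,t_0>0$, depending only on $\eta$, such that for $t\le t_0$:
\begin{enumerate}[\rm(a)]
\item $P(S>1+2\eta)\le R^Ce^{-R}$ and $P(S>2+4\eta)\le R^Ce^{-(1+a)R}$;
\item $E[1\wedge\eps(S-c)^+]\le\kappa\big(54\,P(S>c)+e^{-2R}\big)$ for all $c\ge0$;
\item if $B$ is the event that $S>1+2\eta$ or at least two losses are large, then $E[\1_B\sum_kw_k]\le A\delta R^Ce^{-R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first estimate follows from Theorem \ref{th.det}(c),(d) and Theorem \ref{th.dec} with $K=24$ and $x=b$. For the second, put $R'=(1+a)R$. Since $R'/48\le R/24$ and $R\le R'$, Condition \eqref{eq.M} also holds for $R'$ with $K=48$. Apply Theorem \ref{th.dec} with $x=2b+\eta$, using Theorem \ref{th.det}(e).

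(b) For $\eps>1$ there is nothing to prove. Theorem \ref{th.det}(d) and Proposition \ref{pr.mult} give $E[e^{RS/24}]\le2e^{R/4}$. For $R\ge48$ it follows that
\[
E[(S-54)^+]\le\frac{24}RE\big[e^{R(S-54)/24}\big]\le e^{-2R}.
\]
Now use $(S-c)^+\le54\cdot\1_{\{S>c\}}+(S-54)^+$.

(c) Let $h_k$ be the conditional mean of $w_k$ given $\F_{k-1}$, computed with the kernel $P_k$. By Theorem \ref{th.det}(b), $\sum_kh_k\le A\delta$ everywhere. For $u\in(0,A\delta]$, let $\sigma_u$ be the first $k$ with $h_1+\dots+h_k\ge u$, and let $\sigma_u=\infty$ if there is none. The event $\{\sigma_u=k\}$ belongs to $\F_{k-1}$, and $h_k>0$ on it. On this event, replace $P_k$ by the kernel with density $w_k/h_k$, and denote the resulting output law by $P_{[u]}$. Then
\[
P_{[u]}(B\cap\{\sigma_u=k\})=E\big[\1_B\1_{\{\sigma_u=k\}}w_k/h_k\big].
\]
The set of $u$ with $\sigma_u=k$ has length $h_k$. Integrating in $u$ and summing over $k$, we obtain
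\[
E\Big[\1_B\sum_kw_k\Big]\le A\delta\sup_uP_{[u]}(B).
\]
Under $P_{[u]}$ the loss at $\sigma_u$ is large, so $X_{\sigma_u}=0$. The new frozen sequence is therefore the old one with at most one term replaced by zero. It still satisfies \eqref{eq.M} with $K=24$, and Theorem \ref{th.det}(c). Hence Theorem \ref{th.dec} gives $P_{[u]}(S>1+2\eta)\le R^Ce^{-R}$. If two losses are large, one of them has an index different from $\sigma_u$. By Theorem \ref{th.det}(b), this has probability at most $At=e^{-R}$. Enlarging $C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
The lower bound in (b) is Lemma \ref{le.example}. For the lower bound in (a), use a single step with the laws $(\delta,1-\delta,0)$ and $(0,1-\delta,\delta)$ on three points.

The budget condition is symmetric in $P$ and $Q$, so for the upper bounds it suffices to estimate $H_{c\eps}(P,Q)$. We have
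\[
L\le\eps S+\sum_k\ell_k\1_{\{\ell_k>b\eps\}}\qquad P\text{-a.s.},
\]
and consequently
\begin{equation}\label{eq.crude}
\big(1-e^{c\eps-L}\big)^+\le\big(1\wedge\eps(S-c)^+\big)+\sum_kw_k .
\end{equation}
Recall that $\kappa e^{-R}=A\delta$.

Let $1<c\le2$ and choose $\eta=(c-1)/2$. Theorem \ref{th.det}(b) gives $E[\sum_kw_k]\le A\delta$. By \eqref{eq.hockey}, \eqref{eq.crude} and Lemma \ref{le.transfer}(a),(b),
\[
H_{c\eps}(P,Q)\le A\delta\big(54R^C+2\big).
\]
As $R\le\log(1/t)$, this proves (b) after enlarging $C$ and decreasing $t_0$.

Let $c>2$ and choose $\eta=1\wedge\frac{c-2}4$. Let $B$ be the event in Lemma \ref{le.transfer}(c). We claim that
\begin{equation}\label{eq.fine}
\big(1-e^{c\eps-L}\big)^+\le\big(1\wedge\eps(S-c)^+\big)+\sum_k(1-e^{\eps-\ell_k})\1_{\{\ell_k>b\eps\}}+\1_B\sum_kw_k .
\end{equation}
If $B$ occurs or no loss is large, this follows from \eqref{eq.crude}. Otherwise exactly one loss $\ell_k$ is large and $S\le1+2\eta\le c-1$. Then $L-c\eps\le\ell_k-\eps$, which gives \eqref{eq.fine}.

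We take expectations in \eqref{eq.fine}. The conditional means of the summands in the middle term are their frozen means, so Theorem \ref{th.det}(a) bounds its expectation by $(1+At)\delta$. Lemma \ref{le.transfer} bounds the other two terms, and we arrive at
\[
H_{c\eps}(P,Q)\le\delta\Big(1+At+54AR^Ce^{-aR}+Ae^{-R}+AR^Ce^{-R}\Big).
\]
Since $e^{-R}=At$, the right-hand side is at most $(1+t^{a/2})\delta$ for sufficiently small $t$.
\end{proof}

Because $t_0$ does not depend on $\eps$, the restriction on the parameters can be removed. This gives a comparison of entire privacy profiles, which includes the total variation distance as the case $\eps=0$.

\begin{corollary}\label{co.profile}
For every $c>2$ there exists a constant $C$ such that every adaptive composition satisfies
\[
D_{c\eps}(P,Q)\le C\sup_{\omega\in\Omega}D_\eps(P^\omega,Q^\omega)\qquad\text{for all }\eps\ge0 .
\]
For $0\le c<2$ there is no such constant, even for a single fixed $\eps>0$.
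\end{corollary}

\begin{proof}
Let $c>2$, take $t_0\le1$ from Theorem \ref{th.main}, and let $\delta$ be any number larger than the supremum. If $\delta>t_0$, then $D_{c\eps}(P,Q)\le1\le\delta/t_0$. Otherwise put $\eps_1=\eps+\delta/t_0$. The composition respects the budget $(\eps_1,\delta)$, and $\delta/(\eps_1\wedge1)\le t_0$. Hence
\[
D_{c\eps}(P,Q)\le D_{c\eps_1}(P,Q)+c\delta/t_0\le(2+c/t_0)\,\delta .
\]
Let $\delta$ decrease to the supremum. The last assertion follows from Lemma \ref{le.example} as $\delta\to0$, together with monotonicity in $c$.
\end{proof}

\begin{remark}
The lower bound is not specific to the natural filter. Any filter which accepts all sequences of mechanisms that are $(\eps,\delta)$-differentially private when fixed in advance must accept every query in Lemma \ref{le.example}. Thus no such filter guarantees $(c\eps,C\delta)$-differential privacy with $c<2$ and $C$ independent of $\delta$.
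\end{remark}

\end{document}
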